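\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\D}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\law}{law}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\TT{\mathbb{T}}
\def\RR{\mathbb{R}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\ep{\varepsilon}
\def\p{\partial}
\def\cL{\mathcal{L}}
\numberwithin{equation}{section}

\begin{document}

\title[Hyperdiffusion and nonuniqueness]{Hyperdiffusion destroys DiPerna--Lions uniqueness: the sharp threshold for Sobolev transport with higher order diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the exact uniqueness range for the transport-diffusion equation with a divergence-free Sobolev vector field and diffusion $(-\Delta)^m$, $m\ge2$. In every dimension $d\ge2$, weak solutions in $L^\infty_tL^p$ are unique for all fields in $L^1_tW^{1,q}$, $q<\infty$, if and only if $2/p+1/q\le1$. This range is strictly smaller than the DiPerna--Lions range, so adding diffusion of order four or higher can destroy uniqueness. The counterexamples have finite energy and finite dissipation, and for $p=2$ a single field belongs to $L^1_tW^{1,q}$ for all $q<\infty$. The results hold for every constant coefficient parabolic operator of order at least four.
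\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and $m\in\NN$. This paper concerns the Cauchy problem
\begin{equation}\label{eq:main}
\begin{cases}
\p_t\rho+u\cdot\nabla\rho+(-\Delta)^m\rho=0,\\
\rho|_{t=0}=\rho_0,
\end{cases}
\end{equation}
for a scalar $\rho$ on $[0,T]\times\TT^d$, carried by a given field $u$ with $\D u=0$. We call $\rho$ a weak solution if $\rho$ and $\rho u$ are integrable and
\begin{equation}\label{eq:weak}
\int_{\TT^d}\rho_0\,\varphi(0)\,dx+\int_0^T\!\!\int_{\TT^d}\rho\,\big(\p_t\varphi+u\cdot\nabla\varphi-(-\Delta)^m\varphi\big)\,dx\,dt=0
\end{equation}
for all $\varphi\in C_c^\infty([0,T)\times\TT^d)$. For Sobolev fields, the basic uniqueness theorem is the following.

\begin{theorem}[DiPerna--Lions \cite{DL}; see \cite{BCC} for $m=1$]\label{thm:DL}
Suppose that the diffusion term in \eqref{eq:main} is absent, or that $m=1$. If $u\in L^1(0,T;W^{1,q})$ is divergence-free and
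\begin{equation}\label{eq:DL}
\frac1p+\frac1q\le1,
\end{equation}
then there is at most one weak solution in $L^\infty(0,T;L^p)$.
\end{theorem}

Cheskidov and Luo \cite{CL22} showed that the boundedness in time cannot be dropped. They found a field in $\bigcap_{q<\infty}L^1_tW^{1,q}$ with nonunique solutions in $L^s_tC^k$ for all finite $s$ and $k$, and they observed that diffusion of any order fails to restore uniqueness in that class. This leaves open what higher order diffusion does in the class $L^\infty_tL^p$ of Theorem~\ref{thm:DL}. One might expect it to help, or at least to do no harm. We prove that it shrinks the uniqueness range, and we identify the new range.

\begin{theorem}\label{thm:short}
Let $d\ge2$, $m\ge2$, $1\le p\le\infty$ and $1\le q<\infty$. Weak solutions of \eqref{eq:main} are unique in $L^\infty(0,T;L^p)$ for every divergence-free $u\in L^1(0,T;W^{1,q})$ if and only if
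\begin{equation}\label{eq:sharp}
\frac2p+\frac1q\le1.
\end{equation}
When \eqref{eq:sharp} fails, there is such a field for which \eqref{eq:main} has a nonzero solution
\[
\rho\in C([0,T];L^p)\cap L^2(0,T;H^m)\qquad\text{with }\rho_0=0.
\]
\end{theorem}

Two features of this result should be pointed out.
\begin{enumerate}
\item If $\frac1p+\frac1q\le1<\frac2p+\frac1q$, the field in Theorem~\ref{thm:short} has unique $L^\infty_tL^p$ solutions with no diffusion and with the Laplacian. It is the higher order term that creates the second solution.
\item The nonunique solutions lie in the energy class $L^\infty_tL^2\cap L^2_tH^m$, so they obey both of the natural a priori bounds.
\end{enumerate}
The sufficiency of \eqref{eq:sharp} is a standard commutator argument. The new content is its necessity.

\subsection{Background and comparison}
The following results are known for divergence-free $u\in L^1_tW^{1,q}$.
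\begin{enumerate}
\item Modena and Sz\'ekelyhidi \cite{MSz} and Modena and Sattig \cite{MSa} obtained nonunique solutions in $C_tL^p$ by convex integration, in the range $\frac1p+\frac1q>1+\frac1d$. Their examples tolerate diffusion of any order, under further restrictions that involve the dimension.
\item Cheskidov and Luo \cite{CL21,CL22} used temporal intermittency to reach all spatial exponents, with densities that are unbounded in time.
\item Without diffusion, the problem in $L^\infty_tL^p$ has now been solved. Uniqueness can fail if $\frac1q+\frac{d-1}{dp}>1$, by Bru\`e, Colombo and Kumar \cite{BCK}. It holds in the complementary range, with $(p,q)\ne(1,d)$, by Colombo and Sorella \cite{CS} and Huysmans \cite{H}. Nonnegative solutions had been treated in \cite{BCD}.
\item For $m=1$, nonunique solutions in the energy class were built by Moerschell and Sorella \cite{MoS} and by Cheskidov and Liu \cite{CLiu}, with fields in $L^s_tL^\infty$, $s<2$. By Theorem~\ref{thm:DL}, such examples cannot have $u\in L^1_tW^{1,2}$.
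\end{enumerate}
All these counterexamples lie outside the hypotheses of Theorem~\ref{thm:DL}. To our knowledge, Theorem~\ref{thm:short} gives the first ones with $u\in L^1_tW^{1,q}$, $\rho\in L^\infty_tL^p$ and \eqref{eq:DL} satisfied. Higher order semigroups are known not to be contractive on $L^p$ for $p\ne2$ \cite{LM}, so the proof of Theorem~\ref{thm:DL} does not carry over. We show that its conclusion is false as well.

In the energy class we also find the exact role of the time integrability of $u$. Throughout the paper,
\[
\theta:=1-\frac2p .
\]

\begin{theorem}\label{thm:energy}
Let $d\ge2$, $m\ge2$, $1\le s,q<\infty$, and let $2\le p<\infty$ satisfy $d\theta<2m$. Weak solutions of \eqref{eq:main} are unique in $L^\infty(0,T;L^p)\cap L^2(0,T;H^m)$ for every divergence-free $u\in L^s(0,T;W^{1,q})$ if and only if
\begin{equation}\label{eq:sharp2}
\frac{2m-d\theta}{s}+\frac dq\le2m.
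\end{equation}
\end{theorem}

The condition $d\theta<2m$ is automatic if $p=2$ or $d\le4$. For $p=2$, condition \eqref{eq:sharp2} says that the field is critical or subcritical for the scaling of \eqref{eq:main}. The negative parts of both theorems come from one construction.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $m\ge2$, and let $2\le p<\infty$ satisfy $d\theta<2m$. Let $T,\ep>0$, and let $\widetilde\rho\in L^2(\TT^d)$ have zero mean. There are a divergence-free field $u$ and a density $\rho$ with the following properties.
\begin{enumerate}
\item $\rho\in C([0,T];L^p)\cap L^2(0,T;H^m)$, and $u\in L^s(0,T;W^{1,q})$ for all $1\le s,q<\infty$ that violate \eqref{eq:sharp2}.
\item $\rho$ is a weak solution of \eqref{eq:main} with $\rho_0=0$.
\item $\|\rho(T)-\widetilde\rho\|_{L^2}\le\ep$ and $\int_0^T\|\rho\|_{\dot H^m}^2\,dt\le\ep$.
\item $u$ and $\rho$ are smooth outside a compact set of times of measure zero.
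\end{enumerate}
\end{theorem}

\begin{remark}\hfill
\begin{enumerate}
\item For $p=2$, one field $u$ belongs to $L^1_tW^{1,q}$ for all $q<\infty$. Smoothing $u$ gives a solution in the energy class for each $\rho_0\in L^2$. Adding multiples of $\rho$ gives infinitely many.
\item The proof shows that \eqref{eq:main} is approximately controllable by smooth stirring. If $f,g\in L^2(\TT^d)$ have the same mean and the same norm, then $f$ can be steered arbitrarily close to $g$ in arbitrarily short time. This follows from Proposition~\ref{prop:main} by subtracting the mean and using density. For $m=1$ it is impossible in general, since $\int\beta(\rho)$ is nonincreasing for every convex $\beta$.
\item We do not treat $q=\infty$, fractional orders, or the analogue of Theorem~\ref{thm:energy} when $d\theta\ge2m$.
\end{enumerate}
\end{remark}

\subsection{Strategy of the proof}
The construction does not use convex integration. It rests on the fact that for $m\ge2$ an affine function dissipates no energy. Perturb a long linear ramp by a term of size $\kappa$. Diffusion then changes the distribution of values at order $\kappa$, but it dissipates energy only at order $\kappa^2$. By passing the fluid through such a ramp we can change its distribution almost at will, with almost no loss. The ramp itself sits in a thin slab and has small $L^2$ norm. Since the evolution is an $L^2$ contraction, it need not even be present in the initial datum.

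We use this operation to merge small, tall pulses into larger and lower ones. The pulses form an infinite tree, and energy flows from infinitely small scales to the root. The stirring occupies a small volume, which gives the Sobolev bounds. The branches act one after another, which keeps the $L^p$ norm bounded.

Several ideas are borrowed. Running rescaled copies one at a time comes from Kumar \cite{K} and from \cite{BCK}, and is a form of the temporal intermittency of \cite{CL21,CL22}. Inverse cascades from infinite frequency in diffusive equations appear in \cite{CDP,CLiu}. Approximating rearrangements by permutations of cubes and by smooth flows is classical \cite{BG}, and the rotating boxes of Lemma~\ref{lem:rearr} are a smooth version of those in \cite{De}.

\subsection*{Organization}
\begin{itemize}
\item Section~\ref{sec:main} states the main proposition and deduces Theorem~\ref{thm:main} from it.
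\item Section~\ref{sec:blocks} introduces the two building blocks, rearrangement and diffusion of a striped pattern.
\item Section~\ref{sec:ramp} constructs the ramp and proves the main proposition.
\item Section~\ref{sec:unique} proves uniqueness and completes the proofs of Theorems~\ref{thm:short} and~\ref{thm:energy}.
\item Section~\ref{sec:ext} treats general parabolic operators.
\item Appendix~\ref{sec:tools} collects standard tools.
\end{itemize}

\section{The main proposition and proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Notations}
From now on $m\ge2$, $L=-(-\Delta)^m$ and $Q=(0,1)^d$. We write $\|\cdot\|_p$ for spatial Lebesgue norms and $p'$ for the conjugate exponent. Functions on $Q$ are extended by zero when $Q$ is placed in a larger torus. The constant $C$ may change from line to line, and $X\lesssim Y$ means $X\le CY$.

Let $u$ be smooth and divergence-free on a flat torus, let $\rho$ solve $\p_t\rho+u\cdot\nabla\rho=L\rho$, and let $\bar\rho$ be smooth. The energy estimate gives
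\begin{equation}\label{eq:stab}
\|\rho(t_1)-\bar\rho(t_1)\|_2\le\|\rho(t_0)-\bar\rho(t_0)\|_2+\int_{t_0}^{t_1}\|\p_t\bar\rho+u\cdot\nabla\bar\rho-L\bar\rho\|_2\,dt .
\end{equation}
In particular, the solution operator is a contraction on $L^2$.

\subsection{Steering with polynomial cost}

\begin{proposition}\label{prop:main}
Let $f,g\in C_c^\infty(Q)$ satisfy $\int f=\int g$ and $\int f^2=\int g^2$. There is $C=C(f,g,d,m)$ with the following property. For every $0<\eta<1/C$ there is a divergence-free field $U\in C_c^\infty((0,\eta)\times Q)$ with
\[
\|U\|_{L^\infty_tW^{1,\infty}}\le\eta^{-C}
\]
such that, on each torus $\RR^d/\Lambda\ZZ^d$ with $\Lambda\ge1$, the solution of $\p_t\rho+U\cdot\nabla\rho=L\rho$, $\rho(0)=f$, satisfies
\[
\|\rho(\eta)-g\|_2\le C\eta .
\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}}
By linearity and density we may assume that $\widetilde\rho=g\in C_c^\infty(Q)$, with $\int g=0$ and $\|g\|_2=1$. Constants in this proof may depend on $d,m,p,g$ and on the number $\lambda$ fixed in Step~1. They do not depend on $k_0$, $n$ or $\alpha$.

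\subsubsection*{Step 1: the tree}
Since $\theta<1$ and $d\theta<2m$, we can fix $\lambda=2^h$, $h\in\NN$, with
\[
4\lambda^{d\theta}\le\lfloor\lambda/3\rfloor^d,\qquad 12\lambda^{d\theta}<\lambda^{2m}.
\]
For $k\ge0$ define
\[
r_k=\lambda^{-k},\qquad P_k=2^{\lfloor hd\theta k+\sqrt k\rfloor},\qquad N_k=\frac{P_{k+1}}{P_k},\qquad e_k=P_k^{-1/2},\qquad A_k=e_kr_k^{-d/2}.
\]
Each $N_k$ is an integer, and
\begin{equation}\label{eq:params}
1\le N_k\le4\lambda^{d\theta},\qquad \tfrac12\,2^{\sqrt k}r_k^{-d\theta}\le P_k\le2^{\sqrt k}r_k^{-d\theta},\qquad A_{k+1}\ge3A_k .
\end{equation}
For an integer $k_0\ge3$, to be chosen large, put
\[
\eta_k=(k+k_0)^{-2},\qquad \tau_k=\eta_kr_k^{2m}.
\]

Consider the rooted tree in which a node $\alpha$ of level $|\alpha|=k$ has $N_k$ children $\alpha1,\dots,\alpha N_k$. There are $P_k$ nodes of level $k$. To each of them we attach a cube, an interval and a pulse.
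\begin{itemize}
\item The cube is $Q_\alpha=x_\alpha+r_kQ$, with $Q_\varnothing=Q$ at the root. Let $Q_\alpha^*$ be the concentric open cube of side $3r_k$. Fix points $z_i$, $1\le i\le4\lambda^{d\theta}$, such that the concentric triples of the cubes $z_i+\lambda^{-1}Q$ are disjoint and contained in $Q$. Set $x_{\alpha i}=x_\alpha+r_kz_i$.
\item The interval is $I_\alpha=[a_\alpha,c_\alpha]$, of length $3\tau_k$, and its last third is $[b_\alpha,c_\alpha]$. We take $I_\varnothing=[T-3\tau_0,T]$, with $k_0$ so large that $3\tau_0<T$. The intervals $I_{\alpha1},I_{\alpha2},\dots$ are disjoint and are placed in this order in the interior of the first third of $I_\alpha$. This is possible because $3N_k\tau_{k+1}<\tau_k$.
\item The pulse is $g_\alpha(x)=A_k\,g((x-x_\alpha)/r_k)$. It has $\|g_\alpha\|_2=e_k$.
\end{itemize}

\subsubsection*{Step 2: the vector field}
We have $\sum_ig_{\alpha i}(x)=A_kf_{N_k}((x-x_\alpha)/r_k)$, where
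\[
f_N(x)=N^{-1/2}\lambda^{d/2}\sum_{i\le N}g(\lambda(x-z_i)).
\]
Each $f_N$ has zero mean and unit norm, and only finitely many $N$ occur. For large $k_0$, let $U_k$ be the field of Proposition~\ref{prop:main} for $f_{N_k}$, $g$ and $\eta_k$. Define
\[
u_\alpha(t,x)=r_k^{1-2m}\,U_k\Big(\frac{t-b_\alpha}{r_k^{2m}},\frac{x-x_\alpha}{r_k}\Big),\qquad u=\sum_\alpha u_\alpha .
\]
The field $u_\alpha$ is supported in $(b_\alpha,c_\alpha)\times Q_\alpha$, and these time intervals are pairwise disjoint. Let $S_\alpha(t)$ be the solution operator with drift $u_\alpha$ from time $b_\alpha$ to time $t$. Rescaling Proposition~\ref{prop:main}, with $\Lambda=1/r_k$, gives
\begin{equation}\label{eq:steer}
\Big\|S_\alpha(c_\alpha)\sum_ig_{\alpha i}-g_\alpha\Big\|_2\lesssim\eta_ke_k .
\end{equation}
By \eqref{eq:params},
\[
\|u\|_{L^s_tW^{1,q}}^s\lesssim\sum_kP_k\tau_k\big(\eta_k^{-C}r_k^{d/q-2m}\big)^s\lesssim\sum_k2^{\sqrt k}\,\eta_k^{-Cs}\,r_k^{\,2m-d\theta+s(d/q-2m)} .
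\]
The series converges whenever \eqref{eq:sharp2} fails. This includes $(s,q)=(1,p')$, since $1/p'>\theta$. In particular $u\in L^1_tL^{p'}$.

\subsubsection*{Step 3: approximate solutions}
For $n\ge1$, let $\rho^n$ solve
\[
\p_t\rho^n+u^n\cdot\nabla\rho^n=L\rho^n+F^n,\qquad\rho^n(0)=0,
\]
where
\[
u^n=\sum_{|\alpha|<n}u_\alpha,\qquad F^n=\frac1{3\tau_n}\sum_{|\alpha|=n}\mathbf 1_{I_\alpha}(t)\,g_\alpha .
\]
The function $\rho^n$ is continuous in time and smooth in space. For $|\alpha|\le n$ we define the background $B_\alpha$ and the contribution $D_\alpha$ of the node $\alpha$ by
\[
B_\alpha(t)=e^{(t-a_\alpha)L}\rho^n(a_\alpha)\quad(t\ge a_\alpha),\qquad
D_\alpha(t)=\begin{cases}0,&t\le a_\alpha,\\ \rho^n(t)-B_\alpha(t),&t\in I_\alpha,\\ e^{(t-c_\alpha)L}D_\alpha(c_\alpha),&t\ge c_\alpha.\end{cases}
\]
During $I_\alpha$, the drift and the force are supported in $Q_\alpha$. Hence $\p_tD_\alpha=LD_\alpha$ outside $\overline{Q_\alpha}$ at all times. For $|\alpha|<n$ there is neither drift nor force in the part of $[a_\alpha,b_\alpha]$ not covered by the children. Therefore
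\begin{equation}\label{eq:decomp}
B_{\alpha i}=B_\alpha+\sum_{j<i}D_{\alpha j},\qquad D_\alpha(t)=\sum_iD_{\alpha i}(t)\quad\text{for }t\le b_\alpha .
\end{equation}
Since $B_\varnothing=0$, we have $\rho^n=D_\varnothing$. Moreover $B_\alpha=\sum_\beta D_\beta$, where $\beta$ runs over the earlier siblings of $\alpha$ and of its ancestors.

\subsubsection*{Step 4: estimates in $L^2$}
Let $\ep_k=C_*\sum_{j\ge k}\eta_j$. We claim that for a suitable constant $C_*$, and all $k_0$ so large that $\ep_0\le1$, every node of level $k\le n$ satisfies
\begin{equation}\label{eq:claim}
\sup_t\|D_\alpha(t)\|_2\le(1+\ep_k)e_k,\qquad\|D_\alpha(c_\alpha)-g_\alpha\|_2\le\ep_ke_k .
\end{equation}
We argue by induction, ordering the nodes by their final times $c_\alpha$. The children of $\alpha$, and all nodes $\beta$ that appear in $B_\alpha$, come before $\alpha$. The implicit constants below use only $\ep_0\le1$, so they do not depend on $C_*$.

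\emph{The background is small.} Let $\beta$ appear in $B_\alpha$ and have level $j\le k$. Then $\dist(Q_\beta,Q_\alpha^*)\ge r_j$, and $I_\alpha,I_\beta$ lie in a common interval of length $3\tau_{j-1}$. Lemma~\ref{lem:tail} gives, on $I_\alpha\times Q_\alpha^*$ and for $0\le i\le2m$,
\[
|\nabla^iD_\beta|\lesssim\tau_{j-1}\,r_j^{-2m-d/2-i}e_j\lesssim\eta_jA_jr_k^{-i}.
\]
There are boundedly many $\beta$ at each level, and $\eta_{j+1}A_{j+1}\ge\frac32\eta_jA_j$. Summing over $j$, we obtain
\begin{equation}\label{eq:back}
|\nabla^iB_\alpha|\lesssim\eta_kA_kr_k^{-i}\quad\text{on }I_\alpha\times Q_\alpha^*,\qquad0\le i\le2m .
\end{equation}

\emph{The case $k=n$.} There is no drift during $I_\alpha$, and $\|Lg_\alpha\|_2\lesssim r_n^{-2m}e_n$. Duhamel's formula gives
\begin{equation}\label{eq:leaf}
\Big\|D_\alpha(t)-\frac{t-a_\alpha}{3\tau_n}\,g_\alpha\Big\|_2\lesssim\eta_ne_n\quad\text{for }t\in I_\alpha,
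\end{equation}
which implies \eqref{eq:claim} if $C_*$ is large.

\emph{The case $k<n$, up to time $b_\alpha$.} Integrating the bound of Lemma~\ref{lem:tail}, we find for $t\in I_\alpha$ that
\[
\|D_{\alpha i}(t)\|_{L^2(\TT^d\setminus Q_{\alpha i}^*)}\lesssim\tau_k\,r_{k+1}^{-2m}e_{k+1}\lesssim\eta_ke_k .
\]
The cubes $Q_{\alpha i}^*$ are disjoint, and $N_k^{1/2}e_{k+1}=e_k$. So \eqref{eq:decomp} gives, for $t\le b_\alpha$,
\begin{equation}\label{eq:orth1}
\|D_\alpha(t)\|_2\le\Big(\sum_i\|D_{\alpha i}(t)\|_2^2\Big)^{1/2}+C\eta_ke_k\le(1+\ep_{k+1}+C\eta_k)e_k .
\end{equation}
Next, $\|D_{\alpha i}(b_\alpha)-g_{\alpha i}\|_2\le\ep_{k+1}e_{k+1}+2\tau_k\|Lg_{\alpha i}\|_2$, and $g_{\alpha i}$ vanishes outside $Q_{\alpha i}^*$. The same argument therefore gives
\begin{equation}\label{eq:orth2}
\Big\|D_\alpha(b_\alpha)-\sum_ig_{\alpha i}\Big\|_2\le(\ep_{k+1}+C\eta_k)e_k .
\end{equation}

\emph{The case $k<n$, after time $b_\alpha$.} On $[b_\alpha,c_\alpha]$ we have
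\begin{equation}\label{eq:Deq}
\p_tD_\alpha+u_\alpha\cdot\nabla(D_\alpha+B_\alpha)=LD_\alpha .
\end{equation}
Let $\chi\in C_c^\infty(Q_\alpha^*)$ equal $1$ on $Q_\alpha$, with $|\nabla^i\chi|\lesssim r_k^{-i}$. (At the root $B_\alpha=0$ and no cutoff is needed.) Then $w=D_\alpha+\chi B_\alpha$ solves
\[
\p_tw+u_\alpha\cdot\nabla w-Lw=\chi LB_\alpha-L(\chi B_\alpha).
\]
By \eqref{eq:back}, the right side has $L^2$ norm at most $C\eta_ke_kr_k^{-2m}$, and $\|\chi B_\alpha\|_2\lesssim\eta_ke_k$. Thus \eqref{eq:stab} yields
\[
\|D_\alpha(t)-S_\alpha(t)D_\alpha(b_\alpha)\|_2\lesssim\eta_ke_k\quad\text{for }t\in[b_\alpha,c_\alpha].
\]
Combine this with \eqref{eq:steer}, \eqref{eq:orth1}, \eqref{eq:orth2} and the contraction property. We get \eqref{eq:claim} with $\ep_{k+1}+C\eta_k$ in place of $\ep_k$. Taking $C_*\ge C$ closes the induction.

We now fix $k_0$ so large that $\ep_0\le\min(\ep,1)$.

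\subsubsection*{Step 5: estimates in $L^p$}
Let $|\alpha|=k<n$, and let $Y$ be the supremum of $|D_\alpha|$ on $[b_\alpha,c_\alpha]\times\TT^d$. There is no drift and no force in the middle third of $I_\alpha$, so \eqref{eq:Deq} holds there too. For $t\in[b_\alpha,c_\alpha]$ and $\tau=\delta r_k^{2m}$ with $0<\delta\le\eta_k$, we can therefore write
\[
D_\alpha(t)=e^{\tau L}D_\alpha(t-\tau)-\int_{t-\tau}^te^{(t-t')L}\D\big(u_\alpha(D_\alpha+B_\alpha)\big)(t')\,dt' .
\]
By \eqref{eq:heat}, \eqref{eq:claim}, \eqref{eq:back} and $|u_\alpha|\le\eta_k^{-C}r_k^{1-2m}$,
\[
Y\lesssim\delta^{-d/4m}A_k+\delta^{1-1/2m}\,\eta_k^{-C}(Y+A_k).
\]
Taking $\delta$ to be a large fixed power of $\eta_k$ gives $Y\le\eta_k^{-C}A_k$. By \eqref{eq:heat}, a bound of the same form holds for $t\ge c_\alpha$. For $k=n$ we have $|D_\alpha|\lesssim A_n$ at all times. Interpolating with \eqref{eq:claim} and using \eqref{eq:params}, we obtain
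\[
\|D_\alpha(t)\|_p\lesssim\eta_k^{-C}e_kr_k^{-d\theta/2}\lesssim\eta_k^{-C}2^{-\sqrt k/2}
\]
if $t\ge b_\alpha$ or $k=n$.

For $t<b_\alpha$ we use \eqref{eq:decomp}. At most one child is in progress at time $t$, and the others have either finished or not begun. Descending through the levels, we conclude that
\begin{equation}\label{eq:Lp}
\sup_t\|D_\alpha(t)\|_p\le\gamma_k:=C\sum_{j\ge k}\eta_j^{-C}2^{-\sqrt j/2}.
\end{equation}
The numbers $\gamma_k$ are finite, independent of $n$, and tend to zero.

\subsubsection*{Step 6: the limit}
By \eqref{eq:Lp} at the root, $\rho^n$ is bounded in $L^\infty_tL^p$. We have $|u^n|\le|u|$ and $u^n\to u$ in $L^1_tL^{p'}$. Since $\theta<1$,
\[
\|F^n\|_{L^1_{t,x}}\lesssim(P_nr_n^d)^{1/2}\to0 .
\]
The equation now shows that $t\mapsto\int\rho^n\varphi$ is equicontinuous for each smooth $\varphi$. Along a subsequence, $\rho^n(t)\rightharpoonup\rho(t)$ in $L^p$ for every $t$. The limit satisfies $\rho u\in L^1$, and \eqref{eq:weak} holds with $\rho_0=0$. This proves (2).

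By \eqref{eq:back} and \eqref{eq:leaf}, the energy identity reads
\[
\frac12\|\rho^n(T)\|_2^2+\int_0^T\|\rho^n\|_{\dot H^m}^2\,dt
=\sum_{|\alpha|=n}\frac1{3\tau_n}\int_{I_\alpha}\!\int g_\alpha(B_\alpha+D_\alpha)\,dx\,dt
=P_ne_n^2\Big(\frac12+O(\eta_n)\Big).
\]
Here $P_ne_n^2=1$, and $\|\rho^n(T)-g\|_2\le\ep_0$ by \eqref{eq:claim}. So the dissipation is at most $\ep_0+O(\eta_n)$, and (3) follows by lower semicontinuity.

The compact set $\mathcal K=\bigcap_k\bigcup_{|\alpha|=k}I_\alpha$ has measure at most $3P_k\tau_k$ for every $k$, and hence is null. Near any time outside $\mathcal K$, only finitely many $u_\alpha$ are nonzero. There $u$ is smooth, and so is $\rho$ by parabolic regularity. This proves (4).

It remains to prove continuity in $L^p$ at a time $t_0\in\mathcal K$. For each $k$, the time $t_0$ is interior to an interval $I_\alpha$ of level $k$. By \eqref{eq:Lp},
\[
\|\rho(t)-e^{(t-a_\alpha)L}\rho(a_\alpha)\|_p\le\gamma_k\quad\text{on }I_\alpha .
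\]
Hence $\limsup_{t\to t_0}\|\rho(t)-\rho(t_0)\|_p\le2\gamma_k$ for every $k$. Together with Step~2, this proves (1). \qed

\section{Moves and building blocks}\label{sec:blocks}

This section and the next prove Proposition~\ref{prop:main}. All comparison functions are supported in $Q$, so the estimates do not depend on $\Lambda$.

\subsection{Moves}
Let $f,g\in L^2(Q)$. A \emph{move} from $f$ to $g$ consists of a \emph{duration} $\tau\ge0$ and a divergence-free field $U\in C_c^\infty((0,\tau)\times Q)$, possibly zero. Its \emph{size} is $\|U\|_{L^\infty_tW^{1,\infty}}$. Its \emph{error} is the supremum over $\Lambda\ge1$ of $\|\rho(\tau)-g\|_2$, where $\rho$ is the solution with drift $U$ and datum $f$.

Moves can be concatenated. The durations add, and the new size is the largest of the sizes. By the contraction property, the new error is at most the sum of the errors.

Let $\law(f)$ be the image of Lebesgue measure on $Q$ under $f$. Let $W(f,g)$ be the quadratic Wasserstein distance between $\law(f)$ and $\law(g)$; see Appendix~\ref{sec:tools}. We say that $f$ is \emph{$K$-bounded} if its supremum norm and its total variation in $Q$ are at most $K$.

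\subsection{Rearrangements}

\begin{lemma}\label{lem:rearr}
There is $C=C(d,m)$ with the following property. Let $K\ge1$ and $0<\sigma\le\frac12$, and let $f,g$ be $K$-bounded. Then there is a move from $f$ to $g$ with error at most $W(f,g)+\sigma$, duration at most $\sigma$, and size at most $(K/\sigma)^C$.
\end{lemma}

\begin{proof}
Divide $Q$ into $n^d$ equal cubes. Suppose first that $h$ is constant on each cube, with $|h|\le K$, and that $h'$ is obtained by exchanging the values on two cubes with a common face. Choose affine coordinates $y=(y_1,y_2,y')$ in which these two cubes form the box $B=(-1,1)^d$, with the common face in $\{y_1=0\}$. For $0<\delta<1/8$ let $j=\lceil1/\delta\rceil$, and set
\[
H(y)=(y_1^{2j}+y_2^{2j})^{1/j},\qquad G=\{\delta<H<1-\delta,\ |y'|_\infty<1-\delta\}.
\]
With $\mu=\max(|y_1|,|y_2|)$ we have $\mu^2\le H\le2^{1/j}\mu^2$ and $|\nabla^iH|\le C_i(j/\mu)^iH$. Hence $|B\setminus G|\lesssim\delta$. On $B\cap\{H\ge\delta/2\}$, each derivative of $H$ is bounded by a power of $1/\delta$.

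Let $\zeta=\zeta(H,y')$ be a cutoff that equals $1$ on $G$ and is supported in the set defined like $G$ with $\delta/2$ in place of $\delta$. The field
\[
v=\zeta\,(-\p_2H,\p_1H,0)
\]
is smooth, divergence-free and compactly supported in $B$. Let $X_t$ be its flow.

The function $H$ is homogeneous of degree two. So all orbits in $G$ have the same period $P\le4$, equal to the area of the planar set $\{H\le1\}$. Since $H$ is even, $X_{P/2}(y)=(-y_1,-y_2,y')$ on $G$.

On $G$, the fields $v$, $y_1\p_1+y_2\p_2$ and $\p_3,\dots,\p_d$ all commute with $v$. They form a frame with determinant $\pm2H$, and $2H\ge2\delta$. Writing the coordinate derivatives in this frame, we find that
\[
\|\varphi\circ X_t^{-1}\|_{C^{2m}}\le\delta^{-C}\|\varphi\|_{C^{2m}}\quad\text{for all }\varphi\in C_c^\infty(G)\text{ and all }t .
\]

Return to the $x$ coordinates. Choose a cutoff $0\le\chi\le1$ that vanishes near all faces of the grid and near $B\setminus G$, equals $1$ outside a set of measure $C\delta$, and satisfies $\|\chi\|_{C^{2m}}\le(n/\delta)^C$. The transported function $(\chi h)\circ X_t^{-1}$ is within $CK\delta^{1/2}$ of $h$ in $L^2$ at $t=0$, and within $CK\delta^{1/2}$ of $h'$ at $t=P/2$. Reparametrize time smoothly so that the flow takes time $\tau$, and apply \eqref{eq:stab} to this function. We get a move from $h$ to $h'$ with
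\begin{equation}\label{eq:swap}
\text{error}\le CK\delta^{1/2}+\tau K(n/\delta)^C,\qquad\text{size}\le\tau^{-1}(n/\delta)^C .
\end{equation}

Now let $f_n,g_n$ be the averages of $f,g$ over the cubes of the grid. By the Poincar\'e inequality they are within $CK/n$ of $f,g$ in $L^1$, and hence within $CKn^{-1/2}$ in $L^2$. Matching values in increasing order gives a permutation of the cubes that takes $f_n$ to within
\[
W(f_n,g_n)\le W(f,g)+CKn^{-1/2}
\]
of $g_n$. List the cubes so that consecutive ones share a face. The permutation is then a product of at most $n^{2d}$ exchanges of the kind treated above. Concatenate the moves \eqref{eq:swap}, choosing first $n$, then $1/\delta$, then $1/\tau$ comparable to large fixed powers of $K/\sigma$.
\end{proof}

\subsection{Diffusion of a striped pattern}
Let $\cL=-(-\p_y^2)^m$ act on functions of one variable. Let $M,\omega,\ell>0$ satisfy
\[
a:=4M\omega<1,\qquad\omega/\ell\in\NN,\qquad\ell\le1 .
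\]
For $\Psi\in C_c^\infty((-2M,2M))$ we define a function $\Psi^\ell$ on $Q$. On the slab $\{x_1<a\}$ it is the $4M$-periodic extension of $\Psi$, evaluated at $x_1/\ell-2M$. Outside the slab it is zero. The slab contains exactly $\omega/\ell$ periods. So the image of Lebesgue measure on the slab under $\Psi^\ell$ is $\omega\,\Psi_\#(dy|_{(-2M,2M)})$, and
\begin{equation}\label{eq:stripe}
\|\Psi^\ell\|_2=\omega^{1/2}\|\Psi\|_{L^2(\RR)} .
\end{equation}

\begin{lemma}\label{lem:diff}
Let $\Phi\in C_c^\infty((-2M,2M))$ satisfy $\|\Phi\|_{C^{4m}}\le K$, let $S$ be $K$-bounded, and let $0<\tau\le1$. The move with $U=0$ and duration $\tau\ell^{2m}$ takes $\Phi^\ell+S$ to $(\Phi+\tau\cL\Phi)^\ell+S$ with error at most
\[
\omega^{1/2}\tau^2\|\cL^2\Phi\|_{L^2(\RR)}+CK\ell^{1/8m},\qquad C=C(d,m).
\]
\end{lemma}

\begin{proof}
Put $\delta=\ell^{1/4m}$. Let $\chi(x_2,\dots,x_d)$ be a cutoff supported in $(0,1)^{d-1}$ and equal to $1$ at distance more than $\delta$ from the boundary. Cutting off and mollifying $S$ at scale $\delta$ gives $\bar S\in C_c^\infty(Q)$ with
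\[
\|S-\bar S\|_2\lesssim K\delta^{1/2},\qquad\|\bar S\|_{C^{2m}}\lesssim K\delta^{-2m}.
\]
Apply \eqref{eq:stab} to $\bar\rho(t)=\chi\,(\Phi+t\ell^{-2m}\cL\Phi)^\ell+\bar S$. At the initial and final times, $\bar\rho$ is within $CK\delta^{1/2}$ of the stated functions. Moreover,
\[
\p_t\bar\rho-L\bar\rho=-t\ell^{-4m}\chi\,(\cL^2\Phi)^\ell+O(K\ell^{1-2m}\delta^{-2m}),
\]
because all remaining terms contain at most $2m-1$ derivatives of the pattern. Integrate over $0\le t\le\tau\ell^{2m}$ and use \eqref{eq:stripe}.
\end{proof}

\section{The ramp and its estimates}\label{sec:ramp}

Fix $f$ and $g$ as in Proposition~\ref{prop:main}, and let $\eta$ be small. Constants may now depend on $f,g,d,m$. We call a quantity \emph{polynomially bounded} if it is at most $\eta^{-C}$. The variable $z\in\RR$ stands for a value of the density.

\subsection{The desired change of distribution}
Put $R=\eta^{-2}$. Let $\mu_f$ and $\mu_g$ be the convolutions of $\law(f)$ and $\law(g)$ with one standard mollifier of width $\eta$. They have smooth densities, supported in a fixed interval, and each of their derivatives is polynomially bounded. They are within Wasserstein distance $\eta$ of $\law(f)$ and $\law(g)$. By hypothesis, the moments
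\[
c_i=(1-\eta^2)\int z^i(\mu_g-\mu_f)\,dz
\]
vanish for $i=0,1,2$. They are $O(1)$ for $3\le i\le2m$.

We cancel the higher moments by a correction of small energy. For $3\le i\le2m$, fix $\zeta_i\in C_c^\infty((-1,1))$ with $\int z^j\zeta_i=\delta_{ij}$ for $0\le j\le2m$. Set
\begin{equation}\label{eq:nu}
\zeta(z)=-\sum_{i=3}^{2m}c_iR^{-i-1}\zeta_i(z/R),\qquad\nu=(1-\eta^2)(\mu_g-\mu_f)+\zeta .
\end{equation}
Then $|\zeta|\le C_0R^{-4}$ for a constant $C_0$. The function $\nu\in C_c^\infty((-R,R))$ has vanishing moments of orders $0,\dots,2m$. Integrating $2m+1$ times, we obtain $\psi\in C_c^\infty((-R,R))$ with
\begin{equation}\label{eq:psi}
-(\cL\psi)'=\nu .
\end{equation}
Each derivative of $\psi$ is polynomially bounded.

\subsection{The ramp}
Fix $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $M\ge R$, $\kappa>0$ and $0\le t\le1$, define
\[
\Theta(y)=y\,\chi(y/M),\qquad\Phi_t=\Theta+\kappa(\psi+t\cL\psi).
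\]
By scaling,
\begin{equation}\label{eq:wear}
\|\cL\Theta\|_{L^2(\RR)}\lesssim M^{3/2-2m}.
\end{equation}

Outside $[-R,R]$, the function $\Phi_t$ does not depend on $t$. On $[-R,R]$ it differs from the identity by at most $\kappa\eta^{-C}$ in $C^2$. For small $\kappa$ it is thus an increasing diffeomorphism of $[-R,R]$. It pushes Lebesgue measure on this interval forward to the density $n_t=(\Phi_t^{-1})'$. Differentiating in $t$ and using \eqref{eq:psi}, we get
\begin{equation}\label{eq:nt}
\frac1\kappa\,\p_tn_t=-\frac{d}{dz}\Big[\frac{\cL\psi}{\Phi_t'}\circ\Phi_t^{-1}\Big]=\nu+O(\kappa\eta^{-C}),
\end{equation}
uniformly in $t\in[0,1]$ and $M\ge R$.

\subsection{Choice of parameters}
We choose the parameters in the following order. At each step, the parameter and its inverse can be taken polynomially bounded.
\begin{enumerate}
\item Choose $\kappa$ so small that the preceding discussion applies and the last term in \eqref{eq:nt} is at most $R^{-4}$.
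\item Choose $M\ge R$ so large that
\begin{equation}\label{eq:M}
\kappa^{-1}M^{3-2m}\le\eta^2,
\end{equation}
and put $\omega=\eta^2M^{-3}$. \emph{This is where $m\ge2$ is needed.} The slab has width $a=4M\omega\le4\eta^6$.
\item Choose $\tau\le1$ so that $J:=(\omega\tau\kappa)^{-1}$ is an integer and
\begin{equation}\label{eq:tau}
\omega^{-1/2}\kappa^{-1}\tau\,\|\cL^2\Phi_0\|_{L^2(\RR)}\le\eta .
\end{equation}
\item Choose a polynomially bounded $K\ge\|\Phi_0\|_{C^{4m}}+4R$. Then choose $\ell$ with $\omega/\ell\in\NN$ and $JK\ell^{1/8m}\le\eta$.
\end{enumerate}
Let $\widetilde\nu=(n_\tau-n_0)/(\tau\kappa)$, extended by zero outside $[-R,R]$. Then
\begin{equation}\label{eq:nutilde}
\int\widetilde\nu=0,\qquad|\widetilde\nu-\nu|\le R^{-4},\qquad\law(\Phi_\tau^\ell)-\law(\Phi_0^\ell)=\omega\tau\kappa\,\widetilde\nu=\frac{\widetilde\nu}J .
\end{equation}

\subsection{The reservoir}
The fluid outside the slab will absorb the change \eqref{eq:nutilde} a total of $J$ times. Let
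\[
\pi=(C_0+1)R^{-4}\mathbf 1_{[-R,R]}\,dz+c\,\delta_0,
\]
where $c$ is chosen so that $\pi$ has mass $\eta^2-a$. For small $\eta$ we have $c\ge0$. Also $\int z^2\,d\pi\lesssim R^{-1}=\eta^2$. For $0\le j\le J$ define
\[
\Sigma_j=(1-\eta^2)\mu_f+\pi+\frac jJ\,\widetilde\nu .
\]
These measures have mass $1-a$ and are supported in $[-R,R]$. By \eqref{eq:nu},
\[
\Sigma_J=(1-\eta^2)\mu_g+\big(\pi+\zeta+\widetilde\nu-\nu\big).
\]
The measure in parentheses is nonnegative, by the choice of $\pi$. Thus $\Sigma_0\ge0$ and $\Sigma_J\ge0$, and every $\Sigma_j$ is nonnegative by convexity.

Let $S_j$ vanish on the slab. On $\{x_1>a\}$, let it be the nondecreasing function of $x_1$ that pushes Lebesgue measure forward to $\Sigma_j$. Then $S_j$ is $K$-bounded. Put
\[
f_j=\Phi_0^\ell+S_j,\qquad f_j^+=\Phi_\tau^\ell+S_j .
\]
All these functions are $\eta^{-C}$-bounded. By \eqref{eq:nutilde},
\begin{equation}\label{eq:samelaw}
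\law(f_j^+)=\law(f_{j+1})\quad\text{for }0\le j<J .
\end{equation}

We have $\law(f_0)=(1-\eta^2)\mu_f+\pi_0$ and $\law(f_J)=(1-\eta^2)\mu_g+\pi_1$, where $\pi_0$ and $\pi_1$ are nonnegative measures of mass $\eta^2$. Their second moments are at most
\[
CR^{-1}+\omega\|\Phi_0\|_{L^2(\RR)}^2\lesssim\eta^2+\omega M^3\lesssim\eta^2 .
\]
By \eqref{eq:W} and the triangle inequality,
\begin{equation}\label{eq:ends}
W(f,f_0)+W(f_J,g)\lesssim\eta .
\end{equation}

\subsection{Conclusion of the proof of Proposition \ref{prop:main}}
We concatenate moves along the chain
\[
f\to f_0\to f_0^+\to f_1\to f_1^+\to\dots\to f_{J-1}^+\to f_J\to g .
\]

For $f_j\to f_j^+$ we use Lemma~\ref{lem:diff}. Since $\Phi_0+\tau\cL\Phi_0=\Phi_\tau+\tau\cL\Theta$, the errors of these $J$ moves add up to at most
\[
J\omega^{1/2}\Big(\tau\|\cL\Theta\|_{L^2}+\tau^2\|\cL^2\Phi_0\|_{L^2}\Big)+CJK\ell^{1/8m}.
\]
We have $J\omega^{1/2}\tau=\omega^{-1/2}\kappa^{-1}=\eta^{-1}\kappa^{-1}M^{3/2}$. By \eqref{eq:wear} and \eqref{eq:M}, the first term is at most $C\eta^{-1}\kappa^{-1}M^{3-2m}\lesssim\eta$. The other two are $O(\eta)$ by \eqref{eq:tau} and the choice of $\ell$. The total duration of these moves is $J\tau\ell^{2m}\le\eta$.

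For the remaining $J+2$ moves we use Lemma~\ref{lem:rearr} with $\sigma=\eta/J$. By \eqref{eq:samelaw} and \eqref{eq:ends}, their total error and total duration are $O(\eta)$. Their sizes are polynomially bounded.

We have obtained a move from $f$ to $g$ with error and duration at most $C\eta$, and with size at most $\eta^{-C}$. Replace $\eta$ by $\eta/C$, and set $U=0$ for the rest of the interval $(0,\eta)$. By \eqref{eq:stab} with $\bar\rho=g$, the wait adds at most $\eta\|Lg\|_2$ to the error. This proves Proposition~\ref{prop:main}. \qed

\section{Uniqueness and proofs of Theorems \ref{thm:short} and \ref{thm:energy}}\label{sec:unique}

\begin{lemma}\label{lem:unique}
Let $1\le q<\infty$, let $u\in L^1_tW^{1,q}$ be divergence-free, and let $\rho$ be a weak solution with $\rho_0=0$. Suppose that $\rho(t)\in L^{2q'}$ for almost every $t$, and that
\begin{equation}\label{eq:crit}
\int_0^T\|\nabla u\|_q\,\|\rho\|_{2q'}^2\,dt<\infty .
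\end{equation}
Then $\rho=0$.
\end{lemma}

\begin{proof}
Let $\rho_\delta$ be a spatial mollification of $\rho$. It is absolutely continuous in time, vanishes at $t=0$, and solves
\[
\p_t\rho_\delta+u\cdot\nabla\rho_\delta-L\rho_\delta=\mathcal R_\delta:=u\cdot\nabla\rho_\delta-\D(u\rho)_\delta .
\]
Let $b$ be the exponent conjugate to $2q'$, so that $\frac1b=\frac1q+\frac1{2q'}$. Testing with $\rho_\delta$ gives
\[
\frac12\|\rho_\delta(t)\|_2^2\le\int_0^T\|\mathcal R_\delta\|_b\,\|\rho\|_{2q'}\,dt .
\]
By Lemma~\ref{lem:comm}, \eqref{eq:crit} and dominated convergence, the right side tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:short}]
Condition \eqref{eq:sharp} is equivalent to $2q'\le p$. In that case Lemma~\ref{lem:unique} applies to the difference of two solutions.

Suppose that \eqref{eq:sharp} fails. Then $p<\infty$. Since $q<\infty$, we may assume $p\ge2$, and then $1/q>\theta$. In dimension two the condition $2\theta<2m$ holds, and the pair $(s,q)=(1,q)$ violates \eqref{eq:sharp2}. Theorem~\ref{thm:main}, with $\ep<\|\widetilde\rho\|_2$, gives a nonzero solution on $\TT^2$. For $d>2$, regard $u$ and $\rho$ as independent of $x_3,\dots,x_d$, and set the remaining components of $u$ equal to zero.
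\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
If \eqref{eq:sharp2} fails, apply Theorem~\ref{thm:main}. Suppose that it holds, and let $\rho$ be the difference of two solutions. If $1/q\le\theta$, then $2q'\le p$ and \eqref{eq:crit} is immediate. Otherwise put
\[
\vartheta=\frac{d/q-d\theta}{2m-d\theta}.
\]
Then $0<\vartheta\le1-\frac1s<1$ by \eqref{eq:sharp2}, and $\frac1{2q'}=\frac{1-\vartheta}p+\vartheta\big(\frac12-\frac md\big)$. The Gagliardo--Nirenberg inequality gives
\[
\|\rho\|_{2q'}^2\lesssim\|\rho\|_p^{2-2\vartheta}\|\rho\|_{H^m}^{2\vartheta}\in L^{1/\vartheta}(0,T)\subset L^{s'}(0,T).
\]
So \eqref{eq:crit} holds, and $\rho=0$.
\end{proof}

\section{Extension to general parabolic operators}\label{sec:ext}

\begin{theorem}
Let $m\ge2$, and let $L=\sum_{|\gamma|\le2m}a_\gamma\p^\gamma$ have real constant coefficients and a negative definite principal symbol. Then Theorems~\ref{thm:short}, \ref{thm:energy} and~\ref{thm:main} hold for the equation $\p_t\rho+u\cdot\nabla\rho=L\rho$, with weak solutions defined by means of the adjoint of $L$.
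\end{theorem}

\begin{proof}
Substituting $\rho=e^{c_1(t-T)}\bar\rho$ with $c_1$ large, we may assume that the symbol satisfies $\operatorname{Re}L(i\xi)\le-c|\xi|^{2m}$ for some $c>0$. The rescaled operators
\[
L_r=\sum r^{2m-|\gamma|}a_\gamma\p^\gamma,\qquad0<r\le1,
\]
satisfy the same inequality and have uniformly bounded coefficients. The form of $L$ was used only in the following places.
\begin{enumerate}
\item \emph{Energy estimates.} Inequality \eqref{eq:stab} and Lemma~\ref{lem:unique} need only $\operatorname{Re}L(i\xi)\le0$. The energy identity in Step~6 becomes an inequality with $c\|\rho^n\|_{\dot H^m}^2$ on the left, which suffices.
\item \emph{Kernel bounds.} For $0<t\le1$, the kernel of $e^{tL}$ is a rescaling of the kernel of $\exp(L_{t^{1/2m}})$. The latter kernels form a bounded set of Schwartz functions. So \eqref{eq:heat} and Lemma~\ref{lem:tail} hold for $t\le1$, which covers all uses above.
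\item \emph{Proposition~\ref{prop:main}.} Step~2 needs it uniformly for the family $L_r$. Take $\cL=a_{(2m,0,\dots,0)}\p_y^{2m}$, which is nonzero and independent of $r$. The lower order terms of $L_r$ enter only the remainder $O(K\ell^{1-2m}\delta^{-2m})$ in Lemma~\ref{lem:diff}. Lemma~\ref{lem:rearr} and the final wait use only a bound on the coefficients.
\item \emph{Reduction to two dimensions.} On functions of $x_1,x_2$, the operator $L$ acts as an operator of the same type.\qedhere
\end{enumerate}
\end{proof}

\appendix
\section{Standard tools}\label{sec:tools}

\subsection{The kernel of $e^{tL}$}
On $\RR^d$ the kernel is $\Gamma_t(x)=t^{-d/2m}\Gamma(x/t^{1/2m})$, where $\widehat\Gamma(\xi)=e^{-|\xi|^{2m}}$. Since $\Gamma$ is a Schwartz function, $|\nabla^i\Gamma_t(x)|\le C_i|x|^{-d-i}$ uniformly in $t$. On $\TT^d$ the semigroup is strongly continuous on $L^p$ for $p<\infty$, and for $0<t\le1$,
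\begin{equation}\label{eq:heat}
\|e^{tL}f\|_\infty+t^{1/2m}\|\nabla e^{tL}f\|_\infty\lesssim\|f\|_\infty,\qquad\|e^{tL}f\|_\infty\lesssim t^{-d/4m}\|f\|_2 .
\end{equation}

\begin{lemma}\label{lem:tail}
Let $E\subset\TT^d$ be closed and nonempty. Let $D\in C([0,t];L^2(\TT^d))$ satisfy $D(0)=0$, and $\p_tD=LD$ outside $E$. Then for $x\notin E$ and $i\ge0$,
\[
|\nabla^iD(t,x)|\le C_i\,t\,\dist(x,E)^{-2m-d/2-i}\sup_{t'\le t}\|D(t')\|_2 .
\]
\end{lemma}

\begin{proof}
Regard $D$ as a periodic function on $\RR^d$, and put $\delta=\dist(x,E)\le\sqrt d$. Let $\chi\in C_c^\infty(B_\delta(x))$ be a standard cutoff equal to $1$ on $B_{\delta/2}(x)$. Then
\[
(\p_t-L)(\chi D)=\chi LD-L(\chi D)=\sum_{|\gamma|<2m}\p^\gamma(c_\gamma D),
\]
where $|c_\gamma|\lesssim\delta^{|\gamma|-2m}$ and $c_\gamma$ is supported in $\{\delta/2\le|y-x|\le\delta\}$. On this annulus, $\nabla^i\p^\gamma\Gamma_{t'}(x-\cdot)$ has $L^2$ norm at most $C_i\delta^{-d/2-i-|\gamma|}$ for every $t'>0$. Duhamel's formula and the Cauchy--Schwarz inequality give the claim.
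\end{proof}

\subsection{The Wasserstein distance}
For nonnegative measures $\mu,\mu'$ on $\RR$ of equal mass, $W(\mu,\mu')^2$ is the infimum of $\int|z-z'|^2$ over all couplings. The distance $W$ satisfies the triangle inequality, and the monotone coupling is optimal. For functions on $Q$ we have $W(f,g)\le\|f-g\|_2$. If $\pi$ and $\pi'$ are nonnegative and have equal mass, then leaving $\mu$ in place gives
\begin{equation}\label{eq:W}
W(\mu+\pi,\mu+\pi')^2\le2\int z^2\,d(\pi+\pi').
\end{equation}

\subsection{The commutator lemma}

\begin{lemma}[{\cite[Lemma II.1]{DL}}]\label{lem:comm}
Let $1\le q<\infty$ and $\frac1b=\frac1q+\frac1a\le1$. Let $u\in W^{1,q}(\TT^d)$ be divergence-free, and let $\rho\in L^a(\TT^d)$. Then $\mathcal R_\delta=u\cdot\nabla\rho_\delta-\D(u\rho)_\delta$ satisfies $\|\mathcal R_\delta\|_b\lesssim\|\nabla u\|_q\|\rho\|_a$, and $\mathcal R_\delta\to0$ in $L^b$ as $\delta\to0$.
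\end{lemma}

\end{document}
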